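# Decentralized LQG Control with Nonclassical Information: Complexity Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the finite-horizon linear-quadratic-Gaussian (LQG) control problem in which several controllers with different observations minimize a common cost over arbitrary measurable policies. The problem has been considered intractable since Witsenhausen's counterexample of 1968. However, the available hardness proofs either replace the Gaussian variables by discrete ones or restrict the controllers to be linear. We prove hardness for the LQG problem itself, already with two stages. First, computing the optimal cost is NEXP-hard, even with an inverse-polynomial relative error. Hence no polynomial-time algorithm exists, and this conclusion needs no unproven assumption. Second, with $K$ controllers and polynomially bounded coefficients, approximating the optimal cost within a factor $K^{1/2-\epsilon}$ is NP-hard for every $\epsilon>0$. Both reductions use auxiliary controllers that force continuous actions to make discrete choices.

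## I. Introduction

The LQG model is the basic model of stochastic control. With a single controller that remembers its observations, the optimal policy is linear. Linear policies remain optimal for several controllers when the information structure is *static* [1] or *partially nested* [2]. Outside these classes, a controller may use its action to signal to another one. Witsenhausen [3] showed that a nonlinear policy can then outperform every linear one, even with two scalar controllers, and the ratio of the two costs can be arbitrarily large [4].

Much subsequent work has sought approximate solutions. For example, lattice policies are within a constant factor of optimal for Witsenhausen's example [5], and quantized policies are asymptotically optimal for a broad class of team problems [6]. It is natural to ask whether the general problem can be solved, or approximated well, in polynomial time.

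The known negative results concern other models. Papadimitriou and Tsitsiklis [7] proved that a discrete version of Witsenhausen's problem is NP-complete, and Olshevsky [8] proved that it is NP-hard to approximate within a polynomial factor. In both works the distributions are part of the input, and the reductions encode the hard instance in them. Decentralized Markov decision problems with finite alphabets are NEXP-complete [9], also in approximate form [10], and there the instance is encoded in the transition and reward tables. Several design problems for *linear* controllers are NP-hard [11], but such results give no lower bound on the cost of a nonlinear policy. None of these arguments applies to Gaussian noise, linear dynamics, a convex quadratic cost and unrestricted policies. To the best of our knowledge, the complexity of that problem has remained open.

We show that the problem is NEXP-hard, and that it is NP-hard to approximate within a polynomial factor. The reductions adapt an idea that Li, Chang and Chi [12] used for outage constrained beamforming. They attach auxiliary users to each continuous variable so that it is forced into an on-off set, and they add passive users that read the on-off choices and represent edges or clauses. Our auxiliary nodes are second-stage controllers that must estimate a first-stage action in noise. Their effect, that accurate estimation favors well-separated actions, is familiar from [3], [4], [7]. The new difficulty is that a constant can be added to any action without affecting its estimation, so separation does not by itself create a binary choice. We overcome this by confining the computation to a rare event and comparing two independent runs of the system. The resulting construction simulates an arbitrary two-prover proof system.

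**Synopsis:** Section II states the problem. Section III proves NEXP-hardness, and Section IV proves the hardness of approximation within large factors. Section V concludes. The technical lemmas are proved in the appendices.

**Notation:** $\|\cdot\|$ and $\|\cdot\|_1$ are the Euclidean and $\ell_1$ norms, and $x_I$ is the subvector of $x$ indexed by $I$. The standard normal density is $\varphi$, and $T(u)=\int_u^\infty\varphi$. We use the standard bounds $2T(u)\le e^{-u^2/2}$ for $u\ge0$ and $T(u)\ge\varphi(u)/(2u)$ for $u\ge1$. Variables denoted by $\zeta$, with any subscript or prime, are independent standard Gaussian noises. In each reduction the size parameter $n$ exceeds a sufficiently large absolute constant, and $o(\cdot)$ is uniform over instances as $n\to\infty$.

## II. System Model and Problem Statement

Let $\xi\sim\mathcal N(0,I)$ collect the initial state and all noises. Controller 1 acts in the first stage, and controllers $2,\dots,K$ act in the second. Their actions are

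$$x=\mu_1(C_1\xi),\qquad v_k=\mu_k(C_k\xi+H_kx),\quad k=2,\dots,K, \tag{1}$$

where $\mu_1,\dots,\mu_K$ are arbitrary Borel functions. With $v=(v_2,\dots,v_K)$ and a positive semidefinite matrix $\Omega$, the problem is to find

$$J^\star=\inf_{\mu}J(\mu),\qquad J(\mu)=\mathbb E\big[(\xi,x,v)^T\,\Omega\,(\xi,x,v)\big]. \tag{2}$$

An instance consists of the rational matrices $C_k,H_k,\Omega$, written in binary. Its length is denoted by $L$.

If the state stores $\xi$ and the past actions, then (1)–(2) is a linear system with horizon two and a quadratic terminal cost. Hardness of (2) therefore implies hardness of the general finite-horizon decentralized LQG problem. Witsenhausen's example is an instance with $K=2$. Table I compares our results with the earlier ones.

**Table I. Summary of complexity results**

| Model | Optimal cost | Approximation |
|---|---|---|
| Discrete Witsenhausen problem | NP-complete [7] | NP-hard within a polynomial factor [8] |
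| Finite decentralized Markov problems | NEXP-complete [9] | NEXP-hard [10] |
| Two-stage LQG, arbitrary policies | NEXP-hard (Theorem 1) | NEXP-hard within $1+L^{-\gamma}$ (Theorem 1); NP-hard within $K^{1/2-\epsilon}$ (Theorem 2) |

## III. Complexity Analysis for Near-Optimal Control

**Theorem 1.** *Fix $\gamma>0$. Given an instance of (2) and a rational $\bar J>0$, it is NEXP-hard to decide whether $J^\star\le\bar J$ or $J^\star\ge(1+L^{-\gamma})\bar J$.*

By the time hierarchy theorem, $\mathrm P\ne\mathrm{NEXP}$. Thus problem (2) has neither a polynomial-time algorithm nor a fully polynomial-time approximation scheme. In contrast, the cost of a linear policy is a polynomial in its gains, so the threshold problem for linear policies is in PSPACE [13].

### A. Proof of Theorem 1

**Definition 1.** A *two-prover verifier* is a Boolean circuit that computes two questions from uniform coins $\omega\in\{0,1\}^r$, receives two answers, and then accepts or rejects. Its *value* is the largest acceptance probability when answer $j$ is a function $f_j$ of question $j$ alone, for $j=1,2$.

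We use the following theorem of Feige and Lovász [14], which builds on [15]. For every language in NEXP, a polynomial-time algorithm maps each string to a verifier whose value is $1$ if the string is in the language, and at most $1/2$ otherwise.

Write the verifier with NAND gates. Introduce bits $z_1,\dots,z_N$, one for each wire and one slack bit for each gate, and put $z_0=1$. The coins are $z_1,\dots,z_r$. The wires of question $j$ and answer $j$ are indexed by $I_j$ and $O_j$. For a gate with inputs $i,i'$, output $o$ and slack bit $p$, the equation

$$z_i+z_{i'}+2z_o-z_p-2z_0=0$$

has a solution $z_p\in\{0,1\}$ exactly when $z_o$ is the correct output. Add the equation $z_{\rm out}-z_0=0$ for the decision wire. We obtain linear forms $\ell_1,\dots,\ell_M$. Their coefficients are integers of magnitude at most $2$, and the magnitudes in each form sum to at most $7$. A binary vector with $z_0=1$ on which all these forms vanish is called an *accepting transcript*.

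Let $n\ge\max\{N,M\}$, and set

$$\lambda=n^2,\quad b=n^4,\quad A=n^9,\quad \beta=n^{-10},\quad \delta=n^{-100},\quad \tau=\tfrac1{2\delta}. \tag{3}$$

Choose an integer $\kappa$ with $500\ln n\le\kappa^2\le560\ln n$, and an integer $W$ within a factor $2$ of $\exp(\tau^2/2-\tau/8)$. All these numbers have polynomially many bits.

Let $g=(g_0,\dots,g_r)$ have independent entries, with $g_0\sim\mathcal N(0,\kappa^{-2})$ and the others standard normal. Put $\theta=\Pr\{|g_0|>1/2\}$. The Gaussian tail bounds give

$$\theta\ge\frac{2\varphi(\kappa/2)}{\kappa}\ge n^{-71},\qquad \Pr\{|g_0|>1/5\}\le\beta. \tag{4}$$

Moreover, on $[1/2-n^{-5},\infty)$ the density of $|g_0|$ is at most $4\kappa\varphi(\kappa/2)\le2\kappa^2\theta$.

The instance has three kinds of controllers.

- Controller 1 observes $g$ and applies $x=(x_0,\dots,x_N)$.
- *Listener* $i$, for $i=0,\dots,N$, observes $x_i+\delta\zeta_i$ and applies a scalar $v_i$.
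- *Prover* $j$, for $j=1,2$, observes $(x_0,x_{I_j})+\zeta'_j/n$ and applies $u_j\in\mathbb R^{O_j}$.

Define a quadratic form $Q$ and a linear map $h$ by

$$Q(x)=Ax_0^2+b\sum_{i=1}^Nx_i(x_i-x_0)+\sum_{l=1}^M\ell_l(x)^2,$$

$$\langle x,h(g)\rangle=Ag_0x_0+\frac\lambda2\sum_{i=1}^rg_i(2x_i-x_0).$$

The cost is $J=J_1+J_2+J_3$, where

$$\begin{aligned}
J_1&=\mathbb E\big[Q(x)-2\langle x,h(g)\rangle+\|h(g)\|^2\big],\\
J_2&=W\sum_{i=0}^N\mathbb E(v_i-x_i)^2,\qquad J_3=16\sum_{j=1}^2\mathbb E\|u_j-x_{O_j}\|^2 .
\end{aligned} \tag{5}$$

Since $|x_ix_0|\le(x_i^2+x_0^2)/2$, we have

$$\|x\|^2\le\Big(A-\frac{n^5}2\Big)x_0^2+\frac b2\sum_{i=1}^Nx_i^2\le Q(x)\le2A\|x\|^2. \tag{6}$$

The integrand of $J_1$ equals $(Q(x)-\|x\|^2)+\|x-h(g)\|^2$, so it is positive semidefinite. Thus (5) defines an instance of (2).

The intended behavior is as follows. Usually $x=0$. When $|g_0|>1/2$, controller 1 applies an accepting transcript, up to sign, whose coins are read from the signs of $g_1,\dots,g_r$. The listeners prevent fractional bits. The provers ensure that each answer depends only on the corresponding question.

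To quantify this, define

$$s=\operatorname{sign}(g_0),\qquad\omega_i=1_{\{sg_i>0\}},\qquad m(g)=A(1-2|g_0|)-\lambda\sum_{i=1}^r|g_i|,$$

and let

$$J_0=\mathbb E\|h(g)\|^2+\mathbb E\big[m(g)1_{\{|g_0|>1/2\}}\big]. \tag{7}$$

The first term equals $A^2/\kappa^2+5\lambda^2r/4$. The second equals $(A-\lambda r\sqrt{2/\pi})\,\theta-4A\varphi(\kappa/2)/\kappa$. Hence $0<J_0\le\mathbb E\|h(g)\|^2\le A^2/2$, and $J_0$ and $\theta$ can be computed to any inverse-polynomial accuracy in polynomial time.

**Lemma 1.** *If the verifier has value $1$, then $J^\star\le J_0+o(\theta)$.*

*Proof:* Fix functions $f_1,f_2$ that are always accepted, and let $z(\omega)$ be the transcript they generate. Controller 1 applies $x=sz(\omega)$ if $|g_0|>1/2$, and $x=0$ otherwise. In the first case $Q(x)-2\langle x,h(g)\rangle=m(g)$. Thus $J_1=J_0$.

Each listener rounds its observation to $\{-1,0,1\}$. This gives $J_2\le4(n+1)We^{-\tau^2/2}\le8(n+1)e^{-\tau/8}$.

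Prover $j$ rounds in the same way to obtain $(\hat x_0,\hat x_{I_j})$, and applies $\hat x_0f_j(|\hat x_{I_j}|)$, with the absolute value taken entrywise. This equals $x_{O_j}$ unless a rounding error occurs. Hence $J_3\le128n(n+1)e^{-n^2/8}$. By (4), $J_2+J_3=o(\theta)$. ∎

We now bound the cost of an arbitrary policy from below. The effect of a listener is described by a standard two-point estimation bound (cf. [16]).

**Lemma 2.** *Let $(S,X)$ be a pair of real random variables independent of $\zeta$, and let $(S',X')$ be an independent copy. For every $\nu>0$ and every Borel function $\mu$,*

$$\mathbb E\big(\mu(S+\nu\zeta)-X\big)^2\ge\frac12\,\mathbb E\Big[(X-X')^2\,T\Big(\frac{|S-S'|}{2\nu}\Big)\Big].$$

*Proof:* See Appendix A. ∎

Lemma 2 restricts differences between two runs, rather than the actions themselves. We therefore measure $x$ relative to a second run. Let $g'$ be an independent copy of $g$ conditioned on $|g'_0|\le1/5$, and put $c=\mu_1(g')$. Define the on-off set

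$$\Lambda=\{0\}\cup\{t\in\mathbb R:|t|\ge1\}.$$

Write $x-c=y+e$, where $y$ is a nearest point of $\Lambda^{N+1}$ to $x-c$. Let $\tilde g$ be obtained from $g$ by clipping $g_0$ to $[-3/4,3/4]$ and the other entries to $[-n,n]$. Finally, put

$$\Psi=w\,Q(y)-2\langle y,h(\tilde g)\rangle,\qquad w=\begin{cases}0.49,&|g_0|\le1/5,\\1-3\beta,&|g_0|>1/5.\end{cases} \tag{8}$$

**Lemma 3.** *Every policy with $J\le A^2$ satisfies*

$$\mathbb E\|e\|^2\le A^2\delta^2,\qquad J_1\ge\mathbb E\|h(g)\|^2+\mathbb E\Psi-o(\theta).$$

*Proof:* See Appendix B. ∎

The function $\Psi$ can be bounded pointwise. Define the event

$$F=\{|g_0|\ge1/2+1/A,\ \ |g_i|\ge1/\lambda\text{ for }i=1,\dots,r\}.$$

The density bound following (4) gives $\Pr(F)\ge\theta(1-2\kappa^2/A)(1-n/\lambda)=\theta-o(\theta)$.

**Lemma 4.** *For every $y\in\Lambda^{N+1}$, the following hold.*

*(a) If $|g_0|\le1/2-n^{-5}$, then $\Psi\ge0$.*

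*(b) If $1/2-n^{-5}<|g_0|\le1/2$, then $\Psi\ge-2n^4$.*

*(c) If $|g_0|>1/2$, then $\Psi\ge m(g)-3/n$.*

*(d) If $F$ occurs and no accepting transcript $z$ with coins $\omega$ satisfies $\|y-sz\|_1\le n^{-2}$, then $\Psi\ge m(g)-3/n+1/2$.*

*Proof:* See Appendix C. ∎

Suppose now that the verifier has value at most $1/2$, and consider a policy with $J\le A^2$. Let $E\subseteq F$ be the event on which a transcript as in (d) exists. This transcript $z$ is unique and is a function of $(g,g')$.

The range in (b) has probability at most $2\kappa^2n^{-5}\theta$, so its contribution to $\mathbb E\Psi$ is at least $-o(\theta)$. Lemmas 3 and 4 therefore give

$$J_1\ge J_0+\tfrac12\Pr(F\setminus E)-o(\theta). \tag{9}$$

Let $E'=E\cap\{\|e\|_1\le n^{-2}\}$. By Markov's inequality, $\Pr(E\setminus E')\le n^4(n+1)A^2\delta^2=o(\theta)$. On $E'$ we have

$$\|x-c-sz\|_1\le2n^{-2}. \tag{10}$$

We next extract answer functions from the policies $\mu'_1,\mu'_2$ of the two provers. For $u\in\mathbb R^{O_j}$, let $[u]$ be the string obtained by rounding each entry of $s(u-c_{O_j})$ to $\{0,1\}$. For a question $q$, define

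$$f_j(q)=\Big[\mu'_j\big((c_0,c_{I_j})+s(1,q)+\zeta'_j/n\big)\Big].$$

Condition on $g_0,|g_1|,\dots,|g_r|,g',\zeta'_1,\zeta'_2$. Then $F$, $f_1$ and $f_2$ are determined, while $\omega$ is still uniform. Consequently,

$$\Pr\{F\text{ occurs and the verifier rejects }f_1,f_2\text{ on coins }\omega\}\ge\tfrac12\Pr(F). \tag{11}$$

On $E'$, the transcript $z$ is accepting and has coins $\omega$. A rejection there requires $f_j(z_{I_j})\ne z_{O_j}$ for some $j$.

Fix $(g,g')$ in $E'$. The argument of $\mu'_j$ in $f_j(z_{I_j})$ and the actual observation of prover $j$ are both Gaussian with covariance $n^{-2}I$. By (10), their means are at distance at most $2n^{-2}$. Their total variation distance is thus at most $2/n$.

Furthermore, by (10), $[u_j]\ne z_{O_j}$ implies $\|u_j-x_{O_j}\|\ge1/4$. It follows that

$$\Pr\{f_j(z_{I_j})\ne z_{O_j}\mid g,g'\}\le16\,\mathbb E\big[\|u_j-x_{O_j}\|^2\mid g,g'\big]+\frac2n .$$

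Sum over $j$ and integrate over $E'$, whose probability is at most $\theta$. Together with (11), this yields

$$\Pr(F\setminus E)+J_3\ge\theta/2-o(\theta). \tag{12}$$

By (9) and (12), $J\ge J_0+\theta/4-o(\theta)\ge J_0+\theta/5$. Policies with $J>A^2$ satisfy the same bound because $J_0\le A^2/2$.

Choose a rational $\bar J$ within $\theta/100$ of $J_0+\theta/10$. If the verifier has value $1$, then $J^\star\le\bar J$ by Lemma 1. If its value is at most $1/2$, then

$$J^\star\ge\bar J+\theta/20\ge(1+n^{-90})\bar J,$$

where we used $\bar J\le A^2$ and (4). Finally, append polynomially many unused coordinates to $\xi$ so that $L^\gamma\ge n^{90}$. The whole construction takes polynomial time, which proves Theorem 1. ∎

## IV. Complexity Analysis for Approximation within Large Factors

Theorem 1 leaves room for coarse approximations, and its proof uses one exponentially large weight. The next result addresses both points.

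**Theorem 2.** *For every $\epsilon>0$, it is NP-hard to approximate $J^\star$ within a factor $K^{1/2-\epsilon}$. This holds even if every controller observes a single scalar and all numerators and denominators in the instance are bounded by a polynomial in $K$.*

In particular, unless $\mathrm P=\mathrm{NP}$, the constant-factor guarantee of [5] cannot be extended to a polynomial-time approximation of the optimal cost of general decentralized LQG problems.

### A. Proof of Theorem 2

As in [12], each edge of a graph is represented by a passive node. As in the discrete reduction of [8], the squared actions measure the number of colors.

**Definition 2.** The *chromatic number* $\chi$ of a graph $(\mathcal V,\mathcal E)$ is the least number of independent sets that cover $\mathcal V$.

Zuckerman [17] proved that, for every $\epsilon'>0$, it is NP-hard to distinguish $n$-vertex graphs with $\chi\le n^{\epsilon'}$ from those with $\chi\ge n^{1-\epsilon'}$. We may assume that $\mathcal V=\{1,\dots,n\}$ and $\chi\ge2$.

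Let $\sigma=\lceil\sqrt n\rceil$. In this section, choose the integer $\kappa$ so that $10\ln n\le\kappa^2\le15\ln n$, and put $\nu=1/(4\kappa)$.

Controller 1 observes $g\sim\mathcal N(0,\sigma^2)$ and applies $(x_0,\dots,x_n)$. For each edge $ij$, a listener observes $x_i-x_j+\nu\zeta_{ij}$ and applies $v_{ij}$. Idle controllers are added so that $K=n^2$. The cost is

$$J=n^2\,\mathbb E(x_0-g)^2+\sum_{i=1}^n\mathbb Ex_i^2+n^{19}\sum_{ij\in\mathcal E}\mathbb E(v_{ij}-x_0)^2. \tag{13}$$

**Lemma 5.** *The instance (13) satisfies $\chi^3/1536\le J^\star\le3n^2\chi^2$.*

*Proof:* For the upper bound, take a proper coloring $a_1,\dots,a_n\in\{1,\dots,\chi\}$. Let $x_0$ be the integer nearest to $g$, and let $x_i=a_ix_0$. Listener $ij$ divides its observation by $a_i-a_j$ and rounds to the nearest integer. An error of magnitude $l\ge1$ requires $|\nu\zeta_{ij}|\ge l-1/2$. Its mean squared error is therefore at most

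$$\sum_{l\ge1}l^2e^{-8\kappa^2(l-1/2)^2}\le2e^{-2\kappa^2}\le2n^{-20}.$$

Hence $J\le n^2/4+n\chi^2(\sigma+1/2)^2+n\le3n^2\chi^2$.

For the lower bound, we may assume $J\le n^3/100$, since $\chi\le n$. Then $\mathbb E(x_0-g)^2\le\sigma^2/100$. Let $(g',x')$ be an independent copy of $(g,x)$, and put $D=x-x'$.

We have $\Pr\{|g-g'|\ge\sigma\}=2T(1/\sqrt2)>0.47$. Chebyshev's inequality gives $\Pr\{|D_0-(g-g')|\ge\sigma/2\}\le0.08$. Thus $\Pr\{|D_0|\ge1\}\ge0.39$.

Apply Lemma 2 with $S=x_i-x_j$ and $X=x_0$. Since $T(\kappa)\ge e^{-\kappa^2}\ge n^{-15}$, we obtain

$$\sum_{ij\in\mathcal E}\Pr\{|D_0|\ge1,\ |D_i-D_j|<1/2\}\le\frac{2J}{n^{19}T(\kappa)}\le0.02 .$$

So, with probability at least $1/4$, every edge satisfies $|D_i-D_j|\ge1/2$.

On this event, the vertices whose values $D_i$ lie in a half-open interval of length $1/2$ form an independent set. The vertices with $|D_i|<\chi/8$ can therefore be colored with $\lceil\chi/2\rceil$ colors. At least $\lfloor\chi/2\rfloor\ge\chi/3$ vertices must remain, and hence $\sum_{i=1}^nD_i^2\ge\chi^3/192$. Consequently,

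$$J\ge\sum_{i=1}^n\mathbb Ex_i^2\ge\frac12\sum_{i=1}^n\mathbb ED_i^2\ge\frac{\chi^3}{1536}.\qquad∎$$

By Lemma 5, the optimal costs in the two cases of Zuckerman's theorem differ by a factor of at least $n^{1-5\epsilon'}/4608$. For $\epsilon'=\epsilon/3$ and large $n$, this exceeds $n^{1-2\epsilon}=K^{1/2-\epsilon}$. Theorem 2 follows. ∎

**Remark 1.** In both constructions, the second-stage controllers can act one after another. Theorems 1 and 2 thus also apply to a single controller that uses memoryless, time-varying, nonlinear output feedback over a horizon of $K$ steps.

## V. Conclusions

We have proved that the decentralized LQG problem with unrestricted policies is NEXP-hard, and that it is NP-hard to approximate within a polynomial factor. Both results hold for two stages and a fully informed first controller. Signaling alone therefore makes the problem intractable, even though the dynamics are linear, the noise is Gaussian and the cost is convex.

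The number of controllers grows in our reductions, so the results do not cover Witsenhausen's scalar example or a fixed number of controllers with perfect recall. We also do not prove a matching upper bound. It remains open whether the approximation problem belongs to NEXP.

## Appendix A. Proof of Lemma 2

Let $p_S$ be the density of $\mathcal N(S,\nu^2)$. The mean squared error is the same for $(S,X)$ and for $(S',X')$. Twice this error therefore equals

$$\mathbb E\int\Big[(\mu(t)-X)^2p_S(t)+(\mu(t)-X')^2p_{S'}(t)\Big]dt .$$

The integrand is at least $\frac12(X-X')^2\min\{p_S(t),p_{S'}(t)\}$. The lemma follows from

$$\int\min\{p_S,p_{S'}\}=2T\big(|S-S'|/(2\nu)\big).\qquad∎$$

## Appendix B. Proof of Lemma 3

Since $J_1\ge\mathbb E\|x-h(g)\|^2$, the action $x$ has finite second moment. Let $x'$ be an independent copy of $x$, without conditioning, and put $p_i=\Pr\{\delta<|x_i-x_i'|<1-\delta\}$.

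We have $T(\tau-1/2)\ge\varphi(\tau-1/4)/4\ge e^{-\tau^2/2+\tau/4}/11$. Lemma 2, with $S=X=x_i$ and $\nu=\delta$, then gives

$$W\,\mathbb E(v_i-x_i)^2\ge\tfrac12W\delta^2\,T(\tau-1/2)\,p_i\ge\frac{\delta^2e^{\tau/8}}{44}\,p_i\ge\frac{p_i}{\delta^2}.$$

Hence $\sum_ip_i\le A^2\delta^2$. Conditioning the second run on $|g_0'|\le1/5$ at most doubles these probabilities.

Now $|e_i|\le1/2$ always, and $|e_i|\le\delta$ unless $\delta<|x_i-c_i|<1-\delta$. Thus

$$\mathbb E\|e\|^2\le(n+1)\delta^2+A^2\delta^2/2\le A^2\delta^2,$$

which is the first claim.

For the second claim, let $G=\{|g_0|\le1/5\}$. Since $Q$ is positive semidefinite,

$$\mathbb EQ(x)\ge\mathbb EQ(x-\mathbb Ex)=\tfrac12\mathbb EQ(x-x').$$

Discard the event on which neither run lies in $G$. The two events on which exactly one run lies in $G$ contribute equally. Therefore

$$\mathbb EQ(x)\ge\mathbb E\big[w_0\,Q(x-c)\big],\qquad w_0=\Pr(G)\big(1-\tfrac121_G\big)\le1. \tag{14}$$

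Also, $h(g)$ has mean zero and is independent of $c$, so

$$\mathbb E\langle x,h(g)\rangle=\mathbb E\langle y+e,h(g)\rangle. \tag{15}$$

By Young's inequality and (6),

$$Q(y+e)\ge(1-\beta)Q(y)-Q(e)/\beta,$$

$$2\langle y,h(g-\tilde g)\rangle\le\beta Q(y)+\|h(g-\tilde g)\|^2/\beta .$$

By (4), $(1-\beta)w_0-\beta\ge w$. Combining these facts with (14) and (15) gives

$$J_1-\mathbb E\|h(g)\|^2\ge\mathbb E\Psi-\frac{\mathbb EQ(e)}\beta-2\,\mathbb E\langle e,h(g)\rangle-\frac{\mathbb E\|h(g-\tilde g)\|^2}\beta .$$

By (6) and the first claim, the first error term is at most $2A^3\delta^2/\beta=2n^{-163}$. By the Cauchy–Schwarz inequality, the second is at most $2A^2\delta=2n^{-82}$.

For the third, use $\mathbb E\big[\max\{|\zeta|-t,0\}^2\big]\le e^{-t^2/2}$ for $t\ge0$. The entries of $g-\tilde g$ are independent and centered, so this term is at most

$$n^{10}\big(A^2e^{-9\kappa^2/32}+2\lambda^2n\,e^{-n^2/2}\big)\le2n^{-112}.$$

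All three terms are $o(\theta)$ by (4). ∎

## Appendix C. Proof of Lemma 4

The statement is invariant under $(y,g)\mapsto(-y,-g)$, so assume $g_0\ge0$. Put

$$\rho=\tilde g_0\le\tfrac34,\qquad R=\lambda\sum_{i=1}^r|\tilde g_i|\le n^4,\qquad\tilde m=A(1-2\rho)-R\ge m(g).$$

We have

$$2\langle y,h(\tilde g)\rangle=2A\rho\,y_0+\lambda\sum_{i=1}^r\tilde g_i(2y_i-y_0).$$

*Case 1: $g_0\le1/5$ or $y_0\le0$.* Every $t\in\Lambda$ satisfies $|t|\le t^2$. Hence

$$2\langle y,h(\tilde g)\rangle\le(0.4A+n^4)y_0^2+2n^3\sum_{i=1}^Ny_i^2.$$

By (6) and $w\ge0.49$, the right-hand side is at most $wQ(y)$. So $\Psi\ge0$.

*Case 2: $g_0>1/5$ and $y_0=1+t$ with $t\ge0$.* Let $z_i=1_{\{y_i\ge1\}}$ and $d_i=|y_i-z_i|$ for $i=0,\dots,N$, so that $z_0=1$ and $d_0=t$. Checking the possibilities $y_i=0$, $y_i\ge1$ and $y_i\le-1$ shows that $y_i(y_i-1)\ge d_i+d_i^2$. Also $ty_i\le t(1+d_i)\le t+t^2/4+d_i^2$. Therefore

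$$y_i(y_i-y_0)\ge d_i-t-t^2/4.$$

Since $Nb\le n^5$, summing gives

$$Q(y)\ge A+1.9At+b\sum_{i=1}^Nd_i+\sum_l\ell_l(y)^2 .$$

For the linear term,

$$2\langle y,h(\tilde g)\rangle\le2A\rho+(1.5A+n^4)\,t+2n^3\sum_{i=1}^Nd_i+R-2\lambda\sum_{1\le i\le r:\ z_i\ne\omega_i}|\tilde g_i| .$$

Here $w=1-3\beta$ and $3\beta A=3/n$. Combining the two bounds yields

$$\Psi\ge\tilde m-\frac3n+n^3\|y-z\|_1+2\lambda\sum_{1\le i\le r:\ z_i\ne\omega_i}|\tilde g_i|+w\sum_l\ell_l(y)^2 . \tag{16}$$

Since $y_0\in\Lambda$, the two cases are exhaustive. In either case, $\Psi\ge\min\{0,\tilde m-3/n\}$.

In the range of (a), $\tilde m\ge2An^{-5}-n^4=n^4$. In the range of (b), $\tilde m\ge-n^4$. In the range of (c), $\tilde m<0$. This proves (a), (b) and (c).

For (d), suppose that $F$ occurs. Then $\tilde m\le-2$, so in Case 1 we have $\Psi\ge\tilde m+2$. In Case 2, the hypothesis of (d) implies one of the following.

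1. $\|y-z\|_1>n^{-2}$. Then the third term of (16) exceeds $n$.
2. Some coin of $z$ differs from $\omega$. Then the fourth term is at least $2$.
3. $\|y-z\|_1\le n^{-2}$ and $\ell_l(z)\ne0$ for some $l$. Then $|\ell_l(y)|\ge1-2n^{-2}$, and the last term is at least $1/2$.

Each possibility gives $\Psi\ge m(g)-3/n+1/2$. ∎
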